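\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\R^{n}}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\operatorname{Z}}
\newcommand{\omd}{\operatorname{Z}^*\!}
\newcommand{\rbd}{\partial^*}
\newcommand{\T}{\mathcal T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Limits of Anisotropic Fractional Perimeters\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Ludwig's theorem that $(1-s)$ times the fractional $s$-perimeter defined by an origin-symmetric convex body $K$ tends, as $s\to1^-$, to the perimeter defined by the moment body of $K$. One radial substitution removes both the singular kernel and the factor $1-s$, and the theorem then follows by dominated convergence. The same method yields Gamma-convergence, the limit as $s\to0^+$, and the result for functions of bounded variation.
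\end{abstract}

\bigskip

Let $K\subset\rn$ be an origin-symmetric convex body and $\norm{\,\cdot\,}_K$ the norm whose unit ball is $K$. For $0<s<1$, Ludwig \cite{Ludwig} assigned to a Borel set $E\subset\rn$, with complement $E^c$, the anisotropic fractional $s$-perimeter
$$P_s(E,K)=\int_E\int_{E^c}\frac{1}{\norm{x-y}_K^{n+s}}\,dx\,dy.$$
Her main result \cite[Theorem 4]{Ludwig} says that
\begin{equation}\label{main}
\lim_{s\to1^-}(1-s)\,P_s(E,K)=P(E,\om K)
\end{equation}
whenever $E$ is bounded and has finite perimeter. The right side is the anisotropic perimeter with respect to the moment body $\om K$. It is given by
\begin{equation}\label{moment}
P(E,\om K)=\int_{\rbd E}\norm{\nu_E}_{\omd K}\,dH^{n-1},
\qquad
\norm{v}_{\omd K}=\frac{n+1}2\int_K\abs{v\cdot x}\,dx,
\end{equation}
where $\rbd E$ is the reduced boundary of $E$, $\nu_E$ its outer unit normal, and $H^{n-1}$ Hausdorff measure. When $K$ is a Euclidean ball, \eqref{main} goes back to Bourgain, Brezis \& Mironescu \cite{BBM} and D\'avila \cite{Davila}.

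Several proofs of \eqref{main} are known. Ludwig's proof reduces it to subsets of the line, using the Blaschke-Petkantschin formula, slicing theorems for sets of finite perimeter and a projection formula of Wieacker. Cygan \& Grzywny \cite{CyganGrzywny} deduce it from an extension of Ponce's theorem \cite{Ponce} on non-radial mollifiers.

The simplest earlier proof known to us, and the closest to ours, is contained in work of Haddad \& Ludwig \cite[Section 4]{HaddadLudwig}. After a passage to polar coordinates, it leads to \eqref{main} in four steps. First, the limit of the $L^1$ norms of difference quotients is found in each direction. Second, an $\varepsilon$-$\delta$ argument shows that the weights $(1-s)\,r^{-s}\,dr$ concentrate at $r=0$. Third, the limit is carried through the integral over the sphere. Fourth, the resulting spherical integral is converted into the integral over $K$ in \eqref{moment}. The recent proof by Li \& Wang \cite{LiWang} of the Euclidean formula on open sets likewise consists of the first three steps.

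We keep the first step and replace the other three by one substitution and one application of dominated convergence. Write $\abs{\,\cdot\,}$ for the Lebesgue measure of a set and let $\Delta_E(z)=\abs{E\,\triangle\,(E+z)}$, where $\triangle$ denotes symmetric difference. The substitution $z=\norm{x}_K^p\,x$ gives the exact identity
\begin{equation}\label{key}
(1-s)\,P_s(E,K)=\frac{n+1}2\int_\rn\frac{\Delta_E\big(\norm{x}_K^p\,x\big)}{\norm{x}_K^p}\,dx,
\qquad p=\frac{n+s}{1-s}.
\end{equation}
The integrand is a difference quotient in direction $x$ with step $\norm{x}_K^p$. As $s\to1^-$, this step tends to $0$ inside $K$ and to $\infty$ outside $K$. So the integrand tends to $\int_{\rbd E}\abs{x\cdot\nu_E}\,dH^{n-1}$ inside $K$ and to $0$ outside, and \eqref{key} turns into \eqref{moment}, with the constant already in place.

The details are in Lemmas \ref{power} and \ref{quotient} and Theorem \ref{perimeter}. In addition, Fatou's lemma applied to \eqref{key} gives the lower bound for Gamma-convergence, which is derived in \cite{Ludwig} from results of Ambrosio, De Philippis \& Martinazzi \cite{ADM}. A different exponent in the substitution gives Ludwig's anisotropic version of the formula of Maz$'$ya \& Shaposhnikova \cite{MS} for $s\to0^+$. Functions of bounded variation are treated in Section \ref{functions}.

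None of these limit theorems is new, and it is known that boundedness of $E$ can be relaxed to $\abs{E}<\infty$ (see \cite{CyganGrzywny, HaddadLudwig}). Power substitutions in one variable are also familiar in this subject. For example, Fern\'andez Bonder \& Salort \cite{FBS} use $\tau=r^{1-s}$ to evaluate a limiting Young function. The contribution of this note is the identity \eqref{key}, in which the substitution is adapted to $K$, and its use as a proof of \eqref{main}.

\section{Preliminaries}\label{prelim}

Let $\T$ be the set of all $\varphi\in C_c^1(\rn)$ with $\abs{\varphi}\le1$. The total variation of a finite signed Borel measure $\mu$ on $\rn$ satisfies
\begin{equation}\label{dual}
\abs{\mu}(\rn)=\sup_{\varphi\in\T}\int_\rn\varphi\,d\mu
\end{equation}
(cf.\ \cite[Chapter 1]{AFP}). In particular, $\norm{h}_1=\sup_{\varphi\in\T}\int h\,\varphi\,dy$ for $h\in L^1(\rn)$.

For $f\in L^1(\rn)$ and $x,z\in\rn$, set
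$$\Delta_f(z)=\int_\rn\abs{f(y-z)-f(y)}\,dy,
\qquad
V_f(x)=\sup_{\varphi\in\T}\int_\rn f(y)\;x\cdot\nabla\varphi(y)\,dy.$$
The function $\Delta_f$ is continuous and bounded by $2\norm{f}_1$. The number $V_f(x)\in[0,\infty]$ is the variation of $f$ in direction $x$. For the indicator function $f=\one_E$, we write $\Delta_E$ and $V_E$.

Recall that $f\in L^1(\rn)$ belongs to $BV(\rn)$ if its distributional gradient $Df$ is a finite vector measure or, equivalently, if $V_f$ is finite everywhere. Write $Df=\sigma_f\abs{Df}$ with $\abs{\sigma_f}=1$. Then \eqref{dual}, applied to $\mu=-x\cdot Df$, gives
\begin{equation}\label{varf}
V_f(x)=\int_\rn\abs{x\cdot\sigma_f}\,d\abs{Df}.
\end{equation}
A Borel set $E$ of finite measure has finite perimeter if $\one_E\in BV(\rn)$. In this case $D\one_E$ is the measure $-\nu_E\,H^{n-1}$ restricted to $\rbd E$, by De Giorgi's theorem (cf.\ \cite[Theorem 15.9]{Maggi}). Thus
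\begin{equation}\label{varE}
V_E(x)=\int_{\rbd E}\abs{x\cdot\nu_E}\,dH^{n-1},
\end{equation}
and by Fubini's theorem the definition \eqref{moment} reads
\begin{equation}\label{target}
P(E,\om K)=\frac{n+1}2\int_K V_E(x)\,dx.
\end{equation}
De Giorgi's theorem enters only because \eqref{moment} is written as a boundary integral.

\section{Radial Powers and Difference Quotients}\label{lemmas}

The first lemma is the change of variables.

\begin{lemma}\label{power}
If $g:\rn\setminus\{0\}\to[0,\infty)$ is a Borel function and $q\ne0$, then
$$\int_\rn g(z)\,\frac{dz}{\norm{z}_K^n}
=\abs{q}\int_\rn g\big(\norm{x}_K^{q-1}x\big)\,\frac{dx}{\norm{x}_K^n}.$$
\end{lemma}

\begin{proof}
In polar coordinates $x=ru$ with $u\in\sn$, the measure $dx/\norm{x}_K^n$ is the product of $dr/r$ and a measure on $\sn$. The map $x\mapsto\norm{x}_K^{q-1}x$ fixes $u$ and sends $r$ to $\rho=\norm{u}_K^{q-1}r^q$. This is a bijection of $(0,\infty)$ with $d\rho/\rho=q\,dr/r$.
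\end{proof}

The second lemma is well known; see Galerne \cite{Galerne} and Haddad \& Ludwig \cite[Section 4]{HaddadLudwig}. We include the usual proof by duality.

\begin{lemma}\label{quotient}
If $f\in L^1(\rn)$ and $x\in\rn$, then $\Delta_f(rx)/r\le V_f(x)$ for all $r>0$, and $\Delta_f(rx)/r\to V_f(x)$ as $r\to0^+$.
\end{lemma}

\begin{proof}
For $\varphi\in\T$, the average $\varphi_r(y)=\int_0^1\varphi(y+trx)\,dt$ also belongs to $\T$, and $r\,x\cdot\nabla\varphi_r(y)=\varphi(y+rx)-\varphi(y)$. Hence
\begin{equation}\label{parts}
\int_\rn\frac{f(y-rx)-f(y)}r\,\varphi(y)\,dy=\int_\rn f(y)\;x\cdot\nabla\varphi_r(y)\,dy.
\end{equation}
The right side is at most $V_f(x)$, and the supremum of the left side over $\varphi\in\T$ is $\Delta_f(rx)/r$. This proves the inequality. Since $\nabla\varphi_r\to\nabla\varphi$ uniformly as $r\to0^+$, we also get from \eqref{parts} that
$$\liminf_{r\to0^+}\frac{\Delta_f(rx)}r\ge\int_\rn f(y)\;x\cdot\nabla\varphi(y)\,dy.$$
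Taking the supremum over $\varphi\in\T$ gives the limit.
\end{proof}

\section{Limits of Fractional Perimeters}\label{sets}

We now prove \eqref{key} and \eqref{main}.

\begin{theorem}\label{perimeter}
Let $E\subset\rn$ be a Borel set with $\abs{E}<\infty$. Then \eqref{key} holds for $0<s<1$. If $E$ has finite perimeter, then
$$\lim_{s\to1^-}(1-s)\,P_s(E,K)=P(E,\om K).$$
\end{theorem}

\begin{proof}
The sets $E$ and $E+z$ have the same finite measure, so $\abs{(E+z)\setminus E}=\Delta_E(z)/2$. We put $z=x-y$ in the definition of $P_s(E,K)$ and then apply Lemma \ref{power} to $g(z)=\Delta_E(z)/\norm{z}_K^s$. For every $q\neq0$, this gives
\begin{equation}\label{general}
P_s(E,K)=\frac12\int_\rn\frac{\Delta_E(z)}{\norm{z}_K^{n+s}}\,dz
=\frac{\abs{q}}2\int_\rn\frac{\Delta_E\big(\norm{x}_K^{q-1}x\big)}{\norm{x}_K^{n+sq}}\,dx.
\end{equation}
For $q=(n+1)/(1-s)$, both $q-1$ and $n+sq$ are equal to $p=(n+s)/(1-s)$, and \eqref{general} becomes \eqref{key}.

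Suppose that $E$ has finite perimeter and let $s\to1^-$. Then $p\to\infty$, and we may assume that $p\ge n+1$. If $0<\norm{x}_K<1$, then by Lemma \ref{quotient} the integrand in \eqref{key} tends to $V_E(x)$ and is at most $V_E(x)$, which is bounded on $K$ by \eqref{varE}. If $\norm{x}_K>1$, the integrand is at most $2\abs{E}\,\norm{x}_K^{-p}$. So it tends to $0$ and is dominated by $2\abs{E}\,\norm{x}_K^{-(n+1)}$, which is integrable outside $K$. The remaining points form a null set. By dominated convergence and \eqref{target},
\[
\lim_{s\to1^-}(1-s)\,P_s(E,K)=\frac{n+1}2\int_KV_E(x)\,dx=P(E,\om K).\qedhere
\]
\end{proof}

The proof of the main theorem is now complete. The next result contains \cite[Corollary 5]{Ludwig}. We put $P(E,\om K)=\infty$ if $E$ does not have finite perimeter.

\begin{corollary}\label{gamma}
Let $E_i,E\subset\rn$ be Borel sets of finite measure with $\one_{E_i}\to\one_E$ in $L^1(\rn)$. If $s_i\to1^-$, then
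$$\liminf_{i\to\infty}\,(1-s_i)\,P_{s_i}(E_i,K)\ge P(E,\om K).$$
\end{corollary}

\begin{proof}
Fix $x$ with $0<\norm{x}_K<1$. Set $p_i=(n+s_i)/(1-s_i)$ and $r_i=\norm{x}_K^{p_i}$, so that $r_i\to0^+$. For $\varphi\in\T$, formula \eqref{parts} gives
$$\frac{\Delta_{E_i}(r_ix)}{r_i}\ge\int_{E_i}x\cdot\nabla\varphi_{r_i}\,dy\;\longrightarrow\;\int_Ex\cdot\nabla\varphi\,dy.$$
Hence $\liminf_{i\to\infty}\Delta_{E_i}(r_ix)/r_i\ge V_E(x)$. Restricting the integral in \eqref{key} to $K$ and using Fatou's lemma, we obtain
$$\liminf_{i\to\infty}\,(1-s_i)\,P_{s_i}(E_i,K)\ge\frac{n+1}2\int_KV_E(x)\,dx.$$
If $E$ has finite perimeter, we conclude by \eqref{target}. Otherwise, since $V_E$ is even and sublinear, $\{V_E<\infty\}$ is a proper linear subspace of $\rn$, and the last integral is infinite.
\end{proof}

By Theorem \ref{perimeter} and Corollary \ref{gamma}, on Borel sets of finite measure $P(\cdot,\om K)$ is both the pointwise limit and the Gamma-limit of $(1-s)P_s(\cdot,K)$. Another choice of $q$ in \eqref{general} gives \cite[Theorem 6]{Ludwig}.

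\begin{theorem}\label{volume}
If a Borel set $E\subset\rn$ has finite measure and finite perimeter, then
$$\lim_{s\to0^+}s\,P_s(E,K)=n\,\abs{K}\,\abs{E}.$$
\end{theorem}

\begin{proof}
For $q=-n/s$, formula \eqref{general} becomes
$$s\,P_s(E,K)=\frac n2\int_\rn\Delta_E\big(\norm{x}_K^{-1-n/s}\,x\big)\,dx,$$
and the argument of $\Delta_E$ has $K$-norm $\norm{x}_K^{-n/s}$.

We have $\Delta_E(z)\to2\abs{E}$ as $\norm{z}_K\to\infty$. Indeed, this is clear for bounded sets, and it extends to $E$ because $\abs{\Delta_E-\Delta_F}\le2\abs{E\setminus F}$ for bounded Borel sets $F\subset E$. So for $0<\norm{x}_K<1$ the integrand tends to $2\abs{E}$ as $s\to0^+$, and it never exceeds this value.

By Lemma \ref{quotient} and \eqref{varE}, there is a constant $c$ such that $\Delta_E(z)\le c\,\norm{z}_K$ for all $z$. So for $\norm{x}_K>1$ the integrand is at most $c\,\norm{x}_K^{-n/s}$. This tends to $0$, and for $s\le1/2$ it is dominated by $c\,\norm{x}_K^{-2n}$, which is integrable outside $K$. The result follows by dominated convergence.
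\end{proof}

\section{Limits of Fractional Sobolev Seminorms}\label{functions}

The argument applies directly to functions, so that \cite[Theorem 8]{Ludwig} is obtained without a coarea formula.

\begin{theorem}\label{bv}
If $f\in BV(\rn)$, then
$$\lim_{s\to1^-}(1-s)\int_\rn\int_\rn\frac{\abs{f(x)-f(y)}}{\norm{x-y}_K^{n+s}}\,dx\,dy
=2\int_\rn\norm{\sigma_f}_{\omd K}\,d\abs{Df}.$$
\end{theorem}

\begin{proof}
The double integral equals $\int_\rn\Delta_f(z)\,\norm{z}_K^{-(n+s)}\,dz$. By Lemma \ref{power} with $q=(n+1)/(1-s)$ and $p=q-1$,
$$(1-s)\int_\rn\frac{\Delta_f(z)}{\norm{z}_K^{n+s}}\,dz
=(n+1)\int_\rn\frac{\Delta_f\big(\norm{x}_K^p\,x\big)}{\norm{x}_K^p}\,dx.$$
By Lemma \ref{quotient} and the bound $\Delta_f\le2\norm{f}_1$, the last integrand tends to $\one_K(x)\,V_f(x)$ for almost every $x$. For $p\ge n+1$, it is dominated by $V_f(x)$ on $K$ and by $2\norm{f}_1\norm{x}_K^{-(n+1)}$ outside $K$. Hence the right side tends to $(n+1)\int_KV_f(x)\,dx$. By \eqref{varf}, \eqref{moment} and Fubini's theorem, this is the asserted limit.
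\end{proof}

Neither convexity nor symmetry of $K$ was used. All proofs remain valid, with the definitions in \eqref{moment}, for the star bodies considered in \cite{HaddadLudwig}, that is, whenever $\norm{\,\cdot\,}_K$ is continuous, positively $1$-homogeneous and positive away from the origin.

\end{document}
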